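\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\thesubsection{\thesection-\Alph{subsection}}
\def\Cap{\qopname\relax{no}{Cap}}
\newcommand\reals{{\mathbb R}}
\renewcommand\epsilon{\varepsilon}

\title{Codes in spherical caps and on their boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the largest code in a spherical cap with the largest code on the
boundary of the cap. Barg and Musin showed that their sizes have the same
exponential growth rate. We prove that for every cap smaller than a
hemisphere the ratio of the two sizes tends to one, exponentially fast in the
dimension. The proof folds a slab of the cap onto the boundary without any
loss in the minimum distance.

The bound is uniform in the dimension and the angles. The ratio is governed
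by one explicit parameter $\tau$: it tends to one as $\tau\to\infty$, and for
small $\tau$ it has order $1/\tau$ in most dimensions. For hemispheres the
asymptotic equality is false in general. Applications to codes in Euclidean
and hyperbolic balls are given.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much larger a code in a spherical cap can be than a code
confined to the boundary of the cap. Let $A(n,\theta,\phi)$ be the largest
number of points with angular separation $\theta$ in a cap of angular radius
$\phi\le\pi/2$ on the unit sphere in $\reals^n$, and let $A(n,\theta)$ be the
same number for the whole sphere. The boundary of the cap holds exactly
$A(n-1,\omega)$ such points, where $\sin(\omega/2)=\sin(\theta/2)/\sin\phi$.
Our subject is therefore the ratio
$$
   \rho_n=\frac{A(n,\theta,\phi)}{A(n-1,\omega)}\ge 1 .
$$

Codes in caps entered the theory of packings through the work of Sidelnikov
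\cite{sid74} and Kabatiansky and Levenshtein \cite{kab78}. Agrell, Vardy and
Zeger \cite{agr00} and Musin \cite{mus08} proved that $\rho_n=1$ if
$\theta>\phi$. Hopkins, Stillinger and Torquato \cite{hop10} obtained an exact
result of this kind for Euclidean balls whose radius is at most the golden
ratio times the minimum distance. For arbitrary angles, Barg and Musin
\cite{bar07} proved that $A(n,\theta,\phi)\le A(n,\omega)$, and concluded that
cap codes and spherical codes have the same asymptotic rate.

Later work has concentrated on upper bounds. Bachoc and Vallentin \cite{bac09}
applied semidefinite programming to caps. Sardari and Zargar \cite{sar24} and
Zargar \cite{zar24} gained constant factors in the bounds for spherical codes,
and exponential gains were made in \cite{ope26,sal26}. The result closest to
ours is in \cite[Sect.~2]{sar24}. It shows that the \emph{average} number of
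points of a spherical $\theta$-code in a randomly placed cap is at most
$(1+o(1))A(n-1,\omega)$. The argument uses the fact that a random cap has few
code points far from its boundary, so it does not apply to an arbitrary code
in a cap.

We replace the equality of rates by an asymptotic equality of the sizes
themselves. For all fixed $0<\theta\le\phi<\pi/2$ we prove that
\begin{equation}\label{eq:main}
   A(n,\theta,\phi)=\big(1+e^{-\Theta(n)}\big)\,A(n-1,\omega).
\end{equation}
This holds as $n$ runs through all integers, and it does not assume that the
limit defining the rate exists.

Section \ref{sect:notation} fixes the notation, and Section \ref{sect:known}
states the earlier results that we use. Section \ref{sect:fold} contains the
main construction, a map from a slab of the cap to the boundary. It yields an
explicit upper bound on $\rho_n$ in every dimension.

In Section \ref{sect:large} we deduce (\ref{eq:main}) and then let the angles
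vary with $n$. With
$$
   \tau_n=(1+\sqrt n\cos\phi)\sin(\omega/2)
$$
we show that $\rho_n\le 1+K\tau_n^{-1}e^{-c\tau_n^2}$ for all values of the
parameters, where $K$ and $c$ are absolute constants.

Section \ref{sect:lower} shows that $\tau_n$ is the correct parameter: in
most dimensions $\rho_n$ has order exactly $1+1/\tau_n$. We also show that
(\ref{eq:main}) does not extend to hemispheres, and that the order of our
error exponent cannot be improved unless the classical lower bound on
spherical codes can be improved exponentially. Section \ref{sect:appl} gives
applications and lists the questions that we leave open.

\section{Notation and preliminaries}\label{sect:notation}

Write $\Cap(n,\phi)=\{x\in S^{n-1}: x_n\ge\cos\phi\}$. A set whose points
are at angular distance at least $\theta$ from each other is a
$\theta$-\emph{code}. As in \cite{bar07}, we put
$B(n,\theta)=A(n,\theta,\pi/2)$, and $A(n,\theta,[\psi,\phi])$ denotes the
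largest size of a $\theta$-code in the strip $\cos\phi\le x_n\le\cos\psi$.
Unless stated otherwise, $n\ge3$, $0<\phi\le\pi/2$ and $0<\theta\le2\phi$.
Throughout the paper
$$
   d=2\sin\frac\omega2=\frac{2\sin(\theta/2)}{\sin\phi}\le 2,\qquad
   \kappa=\cos\phi,\qquad k=\cot\phi .
$$

Let $\nu_n$ be the uniform probability measure on $S^{n-1}$. We write
$\nu_n(\alpha)$ for the measure of a cap of radius $\alpha$, and
$P_n(\epsilon)$ for the measure of the set $|x_n|\le\epsilon$. By averaging,
for every code $C\subset S^{n-1}$ and every measurable set $X$, some rotation
of $C$ has at least $\nu_n(X)|C|$ points in $X$. A special case is the
Bassalygo--Elias inequality \cite{sid74},
\begin{equation}\label{eq:be}
   A(n,\theta,\phi)\ge\nu_n(\phi)A(n,\theta)\qquad(0<\phi\le\pi).
\end{equation}

Every point of $S^{n-1}$ other than the poles can be written in Mercator
coordinates as $x=(u/\cosh\xi,\tanh\xi)$ with $u\in S^{n-2}$ and
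$\xi\in\reals$. A direct computation gives
\begin{equation}\label{eq:merc}
   |x-x'|^2=\frac{|u-u'|^2+2\cosh(\xi-\xi')-2}{\cosh\xi\,\cosh\xi'} .
\end{equation}
In these coordinates the cap is $\xi\ge\xi_0$, where $\tanh\xi_0=\kappa$ and
$\cosh\xi_0=1/\sin\phi$. We need the following standard estimates.

\begin{lemma}\label{lemma:est}
Let $n\ge2$.

$(a)$ Under $\nu_n$, the density of $\sqrt n\,\xi$ at the point $s$ is at
least $\frac15e^{-s^2/2}$.

$(b)$ $\nu_n(\alpha)\le\frac12\sin^{n-1}\alpha$ for $0<\alpha\le\pi/2$.

$(c)$ $d^{1-n}\le A(n,\omega)\le 8^nd^{1-n}$. If $\omega\le\pi/2$, then
$A(n,\omega)\ge\sin^{1-n}\omega$.
\end{lemma}

\begin{proof}
The density of $\xi$ is $c_n\cosh^{1-n}\xi$ with
$c_n=\Gamma(\frac n2)/(\sqrt\pi\,\Gamma(\frac{n-1}2))$. We have $c_2=1/\pi$,
and $c_n\ge\sqrt{(n-2)/(2\pi)}$ by Gautschi's inequality. Hence
$c_n\ge\sqrt n/5$, and (a) follows from $\cosh\xi\le e^{\xi^2/2}$. For (b),
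take $a\ge0$ with $\cosh a=1/\sin\alpha$ and integrate over $w\ge0$, using
$\cosh(a+w)\ge\cosh a\cosh w$.

The covering bound $A(n,\omega)\ge1/\nu_n(\omega)$ and (b) give the last
claim of (c). This implies $A(n,\omega)\ge d^{1-n}$, since $\sin\omega\le d$,
and since $d>1$ when $\omega>\pi/2$. Finally, the open balls of radius $d/2$
about the points of an $\omega$-code are disjoint and lie between the spheres
of radii $1\pm d/2$. Comparing volumes,
$A(n,\omega)\le2n(1+2/d)^{n-1}\le 2n(4/d)^{n-1}\le8^nd^{1-n}$.
\end{proof}

Applying (b) and (a) in dimension $n-1$, we obtain for $n\ge3$ and
$0<\epsilon<1$
\begin{equation}\label{eq:P}
   1-P_{n-1}(\epsilon)\le(1-\epsilon^2)^{(n-2)/2},\qquad
   P_{n-1}(\epsilon)\ge\tfrac16\min(1,\sqrt n\,\epsilon).
\end{equation}
For the second inequality we used $|\tanh\xi|\le|\xi|$ and
$\frac25e^{-1/2}\sqrt{2/3}>\frac16$.

\section{Cap codes and spherical codes}\label{sect:known}

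The known relations between the two problems are as follows.

\begin{theorem}\label{thm:known}
$(a)$ {\rm (Barg and Musin \cite{bar07})} For $0\le\psi<\phi$,
$$
   A(n-1,\omega)\le A(n,\theta,[\psi,\phi])\le A(n,\theta,\phi)
   \le B(n,\omega)\le A(n,\omega).
$$

$(b)$ {\rm (Agrell, Vardy and Zeger \cite{agr00}, Musin \cite{mus08}; see
\cite[Sect.~5]{bar07})} If $\theta>\phi$, then
$A(n,\theta,\phi)=A(n-1,\omega)$.
\end{theorem}

The range left open by (b) is $\theta\le\phi$. There
$\sin(\omega/2)\le1/(2\cos(\phi/2))$, so $\omega\le\pi/2$. Exact equality
fails in this range, because the center of the cap can be added to any code
on the boundary:
\begin{equation}\label{eq:plus1}
   A(n,\theta,\phi)\ge A(n-1,\omega)+1\qquad(\theta\le\phi).
\end{equation}

It is shown in \cite{agr00} that the part of a code lying in a strip next to
the boundary can be projected onto the boundary. This gives
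$A(n,\theta,\phi)\le A(n-1,\omega)+A(n,\theta,\gamma)$ with a certain
$\gamma<\phi$. To derive (\ref{eq:main}) from this recursion one would need
to know that the largest spherical code becomes exponentially smaller, in
every large dimension, when its angle is slightly increased. We know no proof
of that. Instead we place the inner part of the code on the boundary
together with the outer part.

\section{Folding transformation}\label{sect:fold}

The aim of this section is the following bound.

\begin{theorem}\label{thm:bound}
Let $\phi<\pi/2$ and $\epsilon=\frac1{16}\sin\frac\theta2\cot\phi$. Then
$$
   A(n,\theta,\phi)\le\frac{A(n-1,\omega)}{P_{n-1}(\epsilon)}
   \le\frac{A(n-1,\omega)}{1-(1-\epsilon^2)^{(n-2)/2}} .
$$
\end{theorem}

{\em Remark.} Compared with Theorem \ref{thm:known}(a), the dimension on the
right has dropped by one, while the angle $\omega$ is unchanged. Thus the
upper bound and the lower bound now involve the same quantity.

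\medskip
Dilate the cap by the factor $1/\sin\phi$. It becomes the set
$$
   X=\big\{x=(y,t):\ y\in\reals^{n-1},\ |y|\le1,\ t=\sqrt{k^2+h^2}\,\big\},
   \qquad h=\sqrt{1-|y|^2},
$$
and $\theta$-codes become subsets of $X$ with Euclidean distances at least
$d$. Note that $\epsilon=d\kappa/32$. We derive Theorem \ref{thm:bound} from
the next result.

\begin{theorem}\label{thm:fold}
Let $e\in\reals^{n-1}$ be a unit vector and
$X_e=\{(y,t)\in X:|\langle y,e\rangle|\le\epsilon\}$. There is a map
$F:X_e\to S^{n-2}$ such that $|F(x)-F(x')|\ge d$ whenever $|x-x'|\ge d$.
\end{theorem}

The idea is that the points of the slab $X_e$ make almost no use of the
direction $e$, so this direction can record their distance from the boundary.
We cut the outer part of the cap into thin strips, as in \cite{agr00}, and
translate the strips along $e$ by different amounts. The inner part is sent
to the opposite side. A radial projection finishes the construction.

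Put
$$
   H=\frac\kappa5,\qquad D=\frac{d\kappa}4=8\epsilon .
$$
We will use the inequalities $H\le\frac15$, $H\le\frac k5$ and
$\epsilon\le\frac5{16}H$. Call a point $x\in X_e$ \emph{outer} if $h<H$ and
\emph{inner} otherwise. Let $z=\langle y,e\rangle$ and define
$$
   g=\begin{cases}
      z+b,\quad b=D\lfloor h/(2D)\rfloor, &\text{if $x$ is outer},\\[1mm]
      -\sqrt{h^2-H^2/4}, &\text{if $x$ is inner}.
     \end{cases}
$$
Let $\tilde y=y+(g-z)e$ be the vector $y$ with its coordinate $z$ replaced by
$g$, and set
$$
   \mu=|\tilde y|,\qquad \sigma=1-\mu^2=h^2+z^2-g^2,\qquad
   F(x)=\tilde y/\mu .
$$
Primes will denote the same quantities for a second point $x'$. The proof of
Theorem \ref{thm:fold} rests on two lemmas.

\begin{lemma}\label{lemma:slack}
For outer points $\frac{11}{16}h^2\le\sigma\le h^2$, and for inner points
$\sigma=H^2/4+z^2$. In both cases $0\le\sigma\le H^2$. Consequently $F$ is
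well defined and $|\mu-\mu'|\le|\sigma-\sigma'|/1.95$.
\end{lemma}

\begin{proof}
For an outer point, $\sigma=h^2-b(b+2z)$ and $0\le b\le h/2$. Either $b=0$ or
$b\ge8\epsilon\ge8|z|$, so $0\le b(b+2z)\le\frac54b^2\le\frac5{16}h^2$. For an
inner point the formula is immediate, and $z^2\le\frac{25}{256}H^2$. Thus
always $0\le\sigma\le H^2\le\frac1{25}$. It follows that $\mu+\mu'\ge1.95$,
and $|\mu-\mu'|=|\sigma-\sigma'|/(\mu+\mu')$ gives the last claim.
\end{proof}

\begin{lemma}\label{lemma:key}
For any two points $x,x'\in X_e$,
\begin{equation}\label{eq:key}
   (z-z')^2+(t-t')^2+(\mu-\mu')^2\le(g-g')^2+\frac{d^2}2(\sigma+\sigma').
\end{equation}
\end{lemma}

\begin{proof}
{\em Case 1: both points are outer.} Let $\Delta=|b-b'|$. Either $\Delta=0$
or $\Delta\ge8\epsilon$, and $|z-z'|\le2\epsilon$. Therefore
\begin{equation}\label{eq:gain}
   (g-g')^2-(z-z')^2\ge\Delta^2-4\epsilon\Delta\ge\tfrac12\Delta^2 .
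\end{equation}
Put $W=(\Delta+D)(h+h')$. Since $2b\le h<2b+2D$, and likewise for $x'$, we
have $|h-h'|\le2(\Delta+D)$. Hence $|h^2-h'^2|\le2W$ and
$$
   |t-t'|=\frac{|h^2-h'^2|}{t+t'}\le\frac Wk .
$$
Next, $|b^2-b'^2|\le W/2$. As $b$ is a nondecreasing function of $h$, the
numbers $h^2-h'^2$ and $b^2-b'^2$ do not have opposite signs, so their
difference is at most $2W$ in absolute value. Also
$|2bz-2b'z'|\le\epsilon(h+h')\le W/8$. Thus
$|\sigma-\sigma'|\le\frac{17}8W$, and Lemma \ref{lemma:slack} gives
$|\mu-\mu'|\le1.1\,W$. Using $k^{-2}+1=\kappa^{-2}$, we find
$$
   (t-t')^2+(\mu-\mu')^2\le(k^{-2}+1.21)W^2\le\frac{5W^2}{4\kappa^2}.
$$
Moreover,
$W^2\le2(\Delta^2+D^2)(h+h')^2\le8H^2\Delta^2+4D^2(h^2+h'^2)$.
Substituting the values of $H$ and $D$ and applying Lemma \ref{lemma:slack},
$$
   (t-t')^2+(\mu-\mu')^2\le\tfrac25\Delta^2+\tfrac5{16}d^2(h^2+h'^2)
   \le\tfrac12\Delta^2+\frac{d^2}2(\sigma+\sigma').
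$$
Together with (\ref{eq:gain}) this proves (\ref{eq:key}).

\smallskip
{\em Case 2: both points are inner.} Since $|g|\le t$ and $|g'|\le t'$,
$$
   |g-g'|=\frac{|h^2-h'^2|}{|g|+|g'|}\ge\frac{|h^2-h'^2|}{t+t'}=|t-t'| .
$$
We have $|\mu-\mu'|\le|z^2-z'^2|\le\epsilon^2\le\epsilon$, so
$$
   (z-z')^2+(\mu-\mu')^2\le5\epsilon^2=\frac{5d^2\kappa^2}{1024}
   \le\frac{d^2\kappa^2}{100}=\frac{d^2H^2}4\le\frac{d^2}2(\sigma+\sigma').
$$

\smallskip
{\em Case 3: $x$ is inner and $x'$ is outer.} Here $t\ge t'\ge k$ and
$g'\ge-\epsilon\ge-\frac5{16}H$. The quantity
$|g|-(t-k)=\sqrt{h^2-H^2/4}-\sqrt{k^2+h^2}+k$ increases with $h$, because its
derivative is $h/|g|-h/t\ge0$. At $h=H$ it is at least
$$
   \frac{\sqrt3}2H-\frac{H^2}{2k}\ge\Big(\frac{\sqrt3}2-\frac1{10}\Big)H
   \ge\frac34H .
$$
Therefore $g'-g\ge(t-t')+\frac7{16}H$. By Lemma \ref{lemma:slack},
$|\mu-\mu'|\le H^2\le\frac7{16}H$, and so
$(g-g')^2\ge(t-t')^2+(\mu-\mu')^2$. Finally,
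$$
   (z-z')^2\le4\epsilon^2=\frac{d^2\kappa^2}{256}\le\frac{d^2\kappa^2}{200}
   =\frac{d^2H^2}8\le\frac{d^2}2\sigma . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fold}]
Let $|x-x'|\ge d$. By the law of cosines and Lemma \ref{lemma:key},
\begin{align*}
  \mu\mu'|F(x)-F(x')|^2&=|\tilde y-\tilde y'|^2-(\mu-\mu')^2\\
   &=|x-x'|^2-(z-z')^2-(t-t')^2+(g-g')^2-(\mu-\mu')^2\\
   &\ge d^2\Big(1-\frac{\sigma+\sigma'}2\Big)
    =d^2\,\frac{\mu^2+\mu'^2}2\ge d^2\mu\mu' . \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $C\subset X$ have distances at least $d$, and choose $e$ uniformly from
$S^{n-2}$. Since $|y|\le1$, each point of $C$ lies in $X_e$ with probability
at least $P_{n-1}(\epsilon)$. Hence $|C\cap X_e|\ge P_{n-1}(\epsilon)|C|$ for
some $e$. By Theorem \ref{thm:fold}, $F(C\cap X_e)$ is an $\omega$-code in
$S^{n-2}$ with $|C\cap X_e|$ points. This proves the first inequality, and
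the second follows from (\ref{eq:P}).
\end{proof}

\section{Large dimensions}\label{sect:large}

\subsection{Fixed angles}
We can now state (\ref{eq:main}) precisely.

\begin{theorem}\label{thm:fixed}
Let $0<\theta\le\phi<\pi/2$ be fixed. Then, as $n\to\infty$,
$$
   8^{1-n}d^{n-2}\le\rho_n-1\le O\big(e^{-nd^2\kappa^2/2048}\big).
$$
The upper bound also holds with $A(n,\theta,[\psi,\phi])$ in place of
$A(n,\theta,\phi)$, for any $0\le\psi<\phi$. In particular,
$$
   A(n,\theta,[\psi,\phi])\sim A(n,\theta,\phi)\sim A(n-1,\omega).
$$
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{thm:bound}, as
$\epsilon^2/2=d^2\kappa^2/2048$. The lower bound follows from
(\ref{eq:plus1}) and Lemma \ref{lemma:est}(c). For strips, use Theorem
\ref{thm:known}(a).
\end{proof}

Caps larger than a hemisphere are much simpler. For $\phi>\pi/2$,
inequality (\ref{eq:be}) and Lemma \ref{lemma:est}(b) give
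$1-\frac12\sin^{n-1}\phi\le A(n,\theta,\phi)/A(n,\theta)\le1$. Thus, for every
fixed radius $\phi\ne\pi/2$, the cap problem reduces to a problem on a whole
sphere with an exponentially small relative error.

\subsection{A uniform bound}
The next theorem covers small distances and caps close to a hemisphere, as
well as the hemisphere itself.

\begin{theorem}\label{thm:uniform}
There are absolute constants $K,c>0$ such that for all $n\ge3$,
$0<\phi\le\pi/2$ and $0<\theta\le2\phi$,
$$
   1\le\rho_n\le1+\frac K{\tau_n}\,e^{-c\tau_n^2}.
$$
In particular, $A(n,\theta,\phi)\sim A(n-1,\omega)$ along any sequence of
parameters for which $\tau_n\to\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:known}(b) we may assume that $\theta\le\phi$, so that
$\omega\le\pi/2$.

Suppose first that $\sqrt n\,\kappa\ge1$. Then
$s:=\sqrt n\,\epsilon\ge\tau_n/32$. By Theorem \ref{thm:bound},
(\ref{eq:P}) and the inequality $n-2\ge n/3$,
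$$
   \rho_n-1\le\frac{1-P_{n-1}(\epsilon)}{P_{n-1}(\epsilon)}
   \le\frac{6e^{-s^2/6}}{\min(1,s)}\le\frac{12}s\,e^{-s^2/12}.
$$
The right-hand side decreases in $s$, which gives the claim.

Now let $\sqrt n\,\kappa<1$, so that $\tau_n\le2\sin(\omega/2)\le2$. It is
enough to show that $\rho_n=O(1/\sin(\omega/2))$. Let $\phi_1$ be the radius
of the cap $\xi\ge1/\sqrt n$. Then $\cot\phi_1=\sinh(1/\sqrt n)$ lies between
$1/\sqrt n$ and $1$, so $\omega\le2\phi_1$. By Lemma \ref{lemma:est}(a),
$\nu_n(\phi_1)\ge\frac15\int_1^\infty e^{-s^2/2}ds>\frac1{13}$.

Apply Theorem \ref{thm:bound} to $\omega$-codes in $\Cap(n,\phi_1)$. The
corresponding angle on the boundary is at least $\omega$, and the width of
the slab satisfies $\epsilon_1\ge\sin(\omega/2)/(16\sqrt n)$. Hence
$P_{n-1}(\epsilon_1)\ge\sin(\omega/2)/96$ by (\ref{eq:P}). Using Theorem
\ref{thm:known}(a) and (\ref{eq:be}), we conclude that
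$$
   A(n,\theta,\phi)\le A(n,\omega)\le13A(n,\omega,\phi_1)
   \le\frac{1248}{\sin(\omega/2)}\,A(n-1,\omega). \qedhere
$$
\end{proof}

\section{Lower bounds}\label{sect:lower}

Here we examine how far the results of the previous section can be improved.

\subsection{The threshold}
The next theorem shows that the order $1/\tau_n$ in Theorem \ref{thm:uniform}
is attained on average over the dimension, for every choice of the angles.

\begin{theorem}\label{thm:mean}
For all $N\ge2$, $0<\phi\le\pi/2$ and $0<\theta\le2\phi$,
$$
   \Big(\prod_{n=N+1}^{2N}\rho_n\Big)^{1/N}\ge\frac1{512\,\tau_{2N}} .
$$
\end{theorem}

The proof moves a strip near the equator into the cap by a conformal map.

\begin{lemma}\label{lemma:mob}
$\displaystyle A(n,\theta,\phi)\ge\frac{A(n,\omega)}{32(1+\sqrt n\,\kappa)}$.
\end{lemma}

\begin{proof}
Let $a=1/\sqrt n$ and $\delta=a/(2(1+\sqrt n\,\kappa))$. By Lemma
\ref{lemma:est}(a), the strip $a\le\xi\le a+\delta$ has measure at least
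$$
   \tfrac15e^{-9/8}\sqrt n\,\delta\ge\frac1{32(1+\sqrt n\,\kappa)} .
$$
Rotate an optimal $\omega$-code so that at least this fraction of its points
lies in the strip. Send the point with coordinates $(u,a+w)$, where
$0\le w\le\delta$, to the point $(u,\xi_0+w)$ of the cap. Since
$\kappa\tanh w\le\kappa\delta\le1/(2n)\le\cosh a-1$, we have
$$
   \cosh(\xi_0+w)=\cosh\xi_0\cosh w\,(1+\kappa\tanh w)
   \le\cosh\xi_0\cosh(a+w).
$$
The numerator in (\ref{eq:merc}) is unchanged by the map. So Euclidean
distances are multiplied by at least $1/\cosh\xi_0=\sin\phi$, and the image is
a $\theta$-code.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
By Lemma \ref{lemma:mob} and Lemma \ref{lemma:est}(c),
$$
   \prod_{n=N+1}^{2N}\rho_n
   \ge\frac{A(2N,\omega)/A(N,\omega)}{\big(32(1+\sqrt{2N}\kappa)\big)^{N}}
   \ge\big(256\,d\,(1+\sqrt{2N}\kappa)\big)^{-N}=(512\,\tau_{2N})^{-N}.
   \qedhere
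$$
\end{proof}

\begin{corollary}\label{cor:most}
For every $\eta>0$ there is a constant $c_\eta>0$ with the following
property. For all $N,\theta,\phi$ as in Theorem \ref{thm:mean}, and for all
but at most $\eta N$ of the dimensions $N<n\le2N$,
$$
   c_\eta\Big(1+\frac1{\tau_n}\Big)\le\rho_n\le1+\frac K{\tau_n}.
$$
\end{corollary}

\begin{proof}
In this range $\tau_{2N}/\sqrt2\le\tau_n\le\tau_{2N}$. By Theorem
\ref{thm:uniform}, every $\rho_n$ is at most $U=K_1(1+1/\tau_{2N})$ for an
absolute constant $K_1$. By Theorem \ref{thm:mean} and the inequality
$\rho_n\ge1$, the geometric mean of the $\rho_n$ is at least
$(1+1/\tau_{2N})/513$. The nonnegative numbers $\ln(U/\rho_n)$ therefore have
mean at most $\ln(513K_1)$, and Markov's inequality completes the proof.
\end{proof}

For example, let $\phi<\pi/2$ be fixed and let $\theta$ depend on $N$. If
$\theta\sqrt N\to\infty$, then $\rho_n\to1$ for all $N<n\le2N$. If
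$\theta\sqrt N\to0$, then $\rho_n\to\infty$ for all but $o(N)$ of these
dimensions.

\subsection{Codes in hemispheres}
For $\phi=\pi/2$ we have $\omega=\theta$, and $\tau_n=\sin(\theta/2)$ does not
grow with $n$. The asymptotic equality can then fail.

\begin{theorem}\label{thm:hemi}
For $0<\theta\le\pi/2$,
$$
   \frac1{2\sin\theta}\le\limsup_{n\to\infty}\frac{B(n,\theta)}{A(n-1,\theta)}
   \le1+\frac K{\sin(\theta/2)} .
$$
In particular, (\ref{eq:main}) is false for $\phi=\pi/2$ and $\theta<\pi/6$.
\end{theorem}

\begin{proof}
The upper bound is contained in Theorem \ref{thm:uniform}. By (\ref{eq:be}),
$B(n,\theta)\ge A(n,\theta)/2$, and by Lemma \ref{lemma:est}(c),
$$
   \limsup_{n\to\infty}\frac{A(n,\theta)}{A(n-1,\theta)}
   \ge\limsup_{n\to\infty}A(n,\theta)^{1/n}\ge\frac1{\sin\theta}. \qedhere
$$
\end{proof}

\subsection{The error exponent}
The bound $A(n,\omega)\ge\sin^{1-n}\omega$ is the classical bound of
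Chabauty, Shannon and Wyner; see \cite{jen18}. No exponential improvement of
it is known. The following conditional result shows that improving the
exponent $d^2\kappa^2$ in Theorem \ref{thm:fixed} by more than a constant
factor would produce one.

\begin{theorem}\label{thm:cond}
Let $\theta$ and $\phi<\pi/2$ be fixed, with $d\le1/2$. If
$\frac1n\ln A(n,\omega)\to-\ln\sin\omega$, then
$$
   \liminf_{n\to\infty}\frac1n\ln(\rho_n-1)\ge-3d^2\kappa^2 .
$$
\end{theorem}

\begin{proof}
Put $q=\kappa d^2$ and define $w>0$ by $\tanh(w/2)=q$. Then
$\cosh w-1=2q^2/(1-q^2)$ and
$$
   L:=\frac{\cosh(\xi_0+w)}{\cosh\xi_0}=1+\frac{2q(q+\kappa)}{1-q^2}
   \le1+3d^2\kappa^2 .
$$
We build a code on the two parallels $\xi=\xi_0$ and $\xi=\xi_0+w$.

By (\ref{eq:merc}), two points of the second parallel are at angular distance
at least $\theta$ if $|u-u'|\ge dL$. As $dL<1$, we can write
$dL=2\sin(\omega_2/2)$ with $\omega<\omega_2<\pi/3$, and then
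$\sin\omega_2\le L\sin\omega$. For points of different parallels the
condition is $|u-u'|^2\ge d^2L-2(\cosh w-1)$. The right-hand side is less than
$d^2$, because
$$
   d^2(L-1)=\frac{2q^2(1+d^2)}{1-q^2}<2(\cosh w-1).
$$
So this condition holds once the angle between $u$ and $u'$ is at least
$\omega_1$, for some $\omega_1\in(0,\omega)$ independent of $n$.

Let $C_0\subset S^{n-2}$ be an optimal $\omega$-code, and let
$C_1\subset S^{n-2}$ be an $\omega_2$-code with at least
$\sin^{2-n}\omega_2$ points. Rotate $C_1$ at random. A given point of $C_1$
comes within angle $\omega_1$ of $C_0$ with probability at most
$|C_0|\sin^{n-2}\omega_1$, which tends to $0$ by the hypothesis. For large $n$
some rotation therefore keeps half of $C_1$ at angle at least $\omega_1$ from
$C_0$. Placing $C_0$ on the first parallel and this half on the second, we
obtain
$$
   \rho_n-1\ge\frac{(L\sin\omega)^{2-n}}{2A(n-1,\omega)}=L^{-n}e^{o(n)} .
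$$
It remains to note that $\ln L\le3d^2\kappa^2$.
\end{proof}

\section{Applications}\label{sect:appl}

\subsection{Euclidean and hyperbolic balls}
Let $m(n,d)$ be the largest number of points in the unit ball of $\reals^n$
with pairwise distances at least $d$.

\begin{corollary}\label{cor:ball}
For $n\ge2$, $0<d\le2$ and $\omega=2\arcsin(d/2)$,
$$
   A(n,\omega)\le m(n,d)\le\frac{A(n,\omega)}{1-(1-d^2/1024)^{(n-1)/2}} .
$$
Thus $m(n,d)\sim A(n,\omega)$ whenever $d\sqrt n\to\infty$.
\end{corollary}

\begin{proof}
The lower bound is attained on the boundary sphere. For any $\phi<\pi/2$, the
map $y\mapsto(y,\sqrt{k^2+1-|y|^2})$ sends the unit ball into the dilated cap
in $\reals^{n+1}$ and does not decrease distances. Apply Theorem
\ref{thm:bound} with $\epsilon=d\kappa/32$ and let $\phi\to0$, keeping $d$
fixed.
\end{proof}

The same two bounds hold for codes with minimum distance $\ell\le2r$ in a ball
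of radius $r$ in hyperbolic $n$-space, with $d=2\sinh(\ell/2)/\sinh r$.
Indeed, in the hyperboloid model the points of the ball have the form
$(y\sinh r,t)$ with $|y|\le1$. Two of them at distance $\lambda$ satisfy
$4\sinh^2(\lambda/2)=|y-y'|^2\sinh^2r-(t-t')^2$, and $t=t'$ on the boundary.

\subsection{The Besicovitch constant}
Let $\beta_n$ be the largest number of points with pairwise distances at
least $1$ in a ball of radius $2$ in $\reals^n$, one of them being the center.
F\"uredi and Loeb \cite{fur94} and Sullivan \cite{sul94} identified $\beta_n$
as the constant given by the standard proofs of the Besicovitch covering
theorem. Since $A(n,\arccos\frac78)+1\le\beta_n\le m(n,\frac12)$, Corollary
\ref{cor:ball} and Lemma \ref{lemma:est}(c) give
$$
   \beta_n=\big(1+e^{-\Theta(n)}\big)\,A\big(n,\arccos\tfrac78\big).
$$

\subsection{Open questions}
We have not decided whether $B(n,\theta)\sim A(n-1,\theta)$ for
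$\pi/6\le\theta<\pi/2$. This range includes the one-sided kissing problem. We
also do not know whether the exceptional dimensions in Corollary
\ref{cor:most} occur, or whether $\rho_n$ can stay away from $1$ when $\tau_n$
is a large constant. Finally, the constant $1/16$ in Theorem \ref{thm:bound}
has not been optimized, and in its present form the bound is not meant to
compete with \cite{agr00,bac09} in small dimensions.

\end{document}
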